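\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\Re}{\mathop{\rm Re}}
\renewcommand{\Im}{\mathop{\rm Im}}

\begin{document}

\begin{frontmatter}

\title{An elementary construction of the critical graph for Laguerre
polynomials with varying complex parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The limiting zero distribution of the Laguerre polynomials
$L_n^{(\alpha_n)}(nz)$, with $\alpha_n/n\to A\in\C$, is governed by the
quadratic differential $-((z-A)^2-4z)z^{-2}dz^2$. Its critical graph was
determined by Atia, Mart\'{\i}nez-Finkelshtein, Mart\'{\i}nez-Gonz\'alez and
Thabet. We give a short proof of their theorem that needs neither the global
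theory of quadratic differentials nor a deformation of the parameter.

In the variable $\sqrt z$ the short trajectory is the graph of a function, and it
is found by the intermediate value theorem. It lies outside an explicit parabola,
which accounts for its geometric properties. The other trajectories are
controlled by one Lyapunov function.
\end{abstract}

\end{frontmatter}

\section{Introduction}\label{sec:intro}

The problem treated here comes from the study of the zeros of the generalized
Laguerre polynomials
$$
L_n^{(\alpha)}(z)=\sum_{k=0}^n\binom{n+\alpha}{n-k}\frac{(-z)^k}{k!},
$$
see \cite[Chapter V]{Szego}, when the parameter is proportional to the degree. If
$\alpha_n/n\to A\in\C$, the zeros of $L_n^{(\alpha_n)}(nz)$ accumulate on
trajectories of a rational quadratic differential $\varpi_A$. For real $A$ these
curves were described in \cite{MMO,KM01,KM04}, where the symmetry with respect to
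$\R$ is available. The non-real case was settled by Atia,
Mart\'{\i}nez-Finkelshtein, Mart\'{\i}nez-Gonz\'alez and Thabet. Their central
result \cite[Theorem 1]{AMMT} gives the critical graph of $\varpi_A$, and from it
they derive the weak and strong asymptotics of the polynomials by the
Gonchar--Rakhmanov--Stahl and Deift--Zhou methods. Our purpose is to give a
simpler proof of that theorem, with all of its assertions. The passage from the
critical graph to the asymptotics is unaffected, and we do not repeat it.

The proof in \cite{AMMT} works by elimination. Recurrent trajectories are ruled
out by Jenkins' three pole theorem, and other configurations by Teichm\"uller's
lemma and a computation of periods along different homotopy classes. The choice
among the remaining ones is made by continuity in $A$, starting from the real
case. A second argument for the existence of the short trajectory, which shows
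that the set of good parameters is open and closed, appears in
\cite[Remark 2]{AMMT} and was developed by Thabet \cite{Thabet}. The larger
family with an arbitrary leading coefficient was studied by Atia and Thabet
\cite{AT}; it also occurs, as the Kummer curve, in the work of Iwaki and Kidwai
\cite{IK} on spectral networks.

We keep $A$ fixed and construct the trajectories directly. The main observation
is that, in the variable $w=\sqrt z$, no trajectory has a vertical tangent above
the horizontal line through the two zeros. This produces two of the five critical
trajectories as graphs of functions. The complement of these two curves is simply
connected and carries a harmonic function that is monotone along every
trajectory, which determines the other three (Section~\ref{sec:trajectories}).
The complementary domains are then identified from their intersections with one
straight line (Section~\ref{sec:domains}). From the theory of quadratic
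differentials we use only the local picture at a regular point and at a simple
zero.

Some of the ingredients have precedents. In symmetric situations, critical
trajectories have been followed by monotonicity arguments \cite{KM04}, and
located by studying the sign of an abelian integral along a line \cite{HKL}. Our
Lyapunov function is minus the logarithm of the modulus of the classical
linearizing coordinate at a sink of a holomorphic vector field. Parabolic regions
are familiar from the theorems of Saff and Varga \cite{SV} and of Runckel
\cite{Runckel} on zeros of polynomials satisfying three-term recurrences,
although those results are not used here.

\section{Critical trajectories of the quadratic differential}
\label{sec:trajectories}

For $A\in\C$ put
$$
\varpi_A=-\frac{D(z)}{z^2}\,dz^2,\qquad
D(z)=(z-A)^2-4z=(z-\zeta_+)(z-\zeta_-).
$$
Complex conjugation interchanges $\varpi_A$ and $\varpi_{\bar A}$, so we assume
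throughout that $\Im A\ge0$. We write $\C_+$ for the open upper half-plane,
$\R_+=(0,+\infty)$, and
$$
a=\sqrt{A+1}=p+iq,\quad p,q\ge0,\qquad \zeta_\pm=(a\pm1)^2 .
$$
The points of $\C\setminus\{0,\zeta_-,\zeta_+\}$ are called \emph{regular}. A
\emph{trajectory} is a maximal curve of regular points along which the real part
of
$$
\phi(z)=\int^z\frac{\sqrt{D(s)}}{s}\,ds
$$
is constant. It is \emph{critical} if at least one of its ends is at $\zeta_-$ or
$\zeta_+$, and \emph{short} if both are; a short trajectory is taken together
with its endpoints. The closure in $\C$ of the union of the critical trajectories
is the \emph{critical graph} $\Gamma_A$. A component of $\C\setminus\Gamma_A$ is
a \emph{half-plane domain} or a \emph{strip domain} if $\phi$ maps it conformally
onto a half-plane or a strip bounded by vertical lines.

We recall two local facts, see e.g.\ \cite{Strebel}. Near a regular point, $\phi$
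is a conformal coordinate in which the trajectories are vertical lines. Near a
simple zero of $\varpi_A$, termwise integration gives
$\phi=\mathrm{const}+i\xi^{3/2}$ for a conformal coordinate $\xi$ vanishing
there. Hence three trajectory arcs meet at the zero and form three sectors of
angle $2\pi/3$, and $\phi$ maps each sector onto a half-disc with vertical
diameter.

\begin{theorem}[{\cite[Theorem 1]{AMMT}}]\label{thm:main}
For every $A$, the points $\zeta_-$ and $\zeta_+$ are joined by a short
trajectory $\gamma_A$ of $\varpi_A$.

If $A\notin\R$, there is no other short trajectory. Moreover, $\gamma_A$ is a
Jordan arc in $\C\setminus[0,+\infty)$, and its only points on the straight
segment $[\zeta_-,\zeta_+]$ are $\zeta_-$ and $\zeta_+$.

For $A\in\C_+$ there are exactly four further critical trajectories:
\begin{itemize}
\item $\sigma_0$, which joins $\zeta_-$ with the origin;
\item $\sigma_-$, which joins $\zeta_-$ with $-i\infty$;
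\item $\sigma_{\uparrow+}$ and $\sigma_{\downarrow+}$, which join $\zeta_+$ with
$+i\infty$ and with $-i\infty$, respectively.
\end{itemize}
The set $\C\setminus\Gamma_A$ consists of two half-plane domains and one strip
domain. If $S$ denotes the domain with boundary
$\sigma_-\cup\gamma_A\cup\sigma_{\downarrow+}$ and inner angle $2\pi/3$ at
$\zeta_+$, then $0\in S$, and the strip domain is $S$ slit along
$\sigma_0\cup\{0\}$.
\end{theorem}

The statement in \cite{AMMT} asks only that $\gamma_A$ be homotopic in
$\C\setminus\{0\}$ to an arc avoiding $\R_+$. The construction below shows that
$\gamma_A$ itself is such an arc.

The proof has three steps:
\begin{itemize}
\item we construct $\gamma_A$ and $\sigma_{\uparrow+}$ in the variable $\sqrt z$
(Lemma~\ref{lem:graph} and Corollary~\ref{cor:parabola});
\item we orient the trajectories and find where they begin and end
(Lemmas~\ref{lem:ends} and \ref{lem:critical});
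\item we identify the complementary domains (Proposition~\ref{prop:domains}).
\end{itemize}

For $A\ge-1$ the short trajectory is explicit. If $A>-1$, then
$0\le\zeta_-<\zeta_+$ and $D<0$ between these points, so
$\gamma_A=[\zeta_-,\zeta_+]$. If $A=-1$, then $\zeta_\pm=1$ and
$\Re\phi(re^{i\theta})=r\cos\theta-\log r$. For $0<\theta<2\pi$ this decreases
strictly from $+\infty$ to $\cos\theta<1$ as $r$ runs through $(0,1]$. The points
where it equals $1$ form the Szeg\H{o} curve, a trajectory with both ends at
$z=1$. In all other cases $q>0$.

\begin{lemma}\label{lem:graph}
Let $A\notin[-1,+\infty)$. There is a continuous function
$h\colon[p-1,+\infty)\to[q,+\infty)$, with $h(x)=q$ precisely for $x=p\pm1$, such
that
$$
\gamma_A=\{(x+ih(x))^2:\ p-1\le x\le p+1\}
$$
is a short trajectory from $\zeta_-$ to $\zeta_+$, and
$$
\sigma_{\uparrow+}=\{(x+ih(x))^2:\ x>p+1\}\subset\C_+
$$
is a trajectory joining $\zeta_+$ with infinity.
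\end{lemma}

\begin{proof}
The map $z=w^2$ is injective on the half-plane $H=\{\Im w\ge q\}$, sends $a\pm1$
to $\zeta_\pm$, and gives
$$
\varpi_A=16\bigl(1-T(w)^2\bigr)\,dw^2,\qquad
T(w)=\frac12\Bigl(w-\frac Aw\Bigr).
$$
For real $t$, the solutions of $T(w)=t$ are $w=t\pm\sqrt{t^2+A}$, where we take
the root with non-negative imaginary part. By the identity
\begin{equation}\label{eq:root}
2(\Im\sqrt s)^2=|s|-\Re s,
\end{equation}
$\Im\sqrt{t^2+A}$ decreases as $|t|$ grows, strictly so while it is positive. It
equals $q$ for $|t|=1$. Therefore the points of $H$ where $T$ is real form the arc
\begin{equation}\label{eq:arc}
w=t+\sqrt{t^2+A},\qquad -1\le t\le1,
\end{equation}
which goes from $a-1$ to $a+1$. In particular, $1-T^2\notin(-\infty,0]$ on
$H\setminus\{a\pm1\}$. The principal root $f=\sqrt{1-T^2}$ is thus continuous in
$H$ and holomorphic in its interior, and $\Re f>0$ except at $a\pm1$. The
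trajectories in $H$ are the level curves of
$$
v(w)=\Im\int_{a-1}^w f(s)\,ds,\qquad w=x+iy\in H .
$$
Integration along \eqref{eq:arc} gives
$$
\int_{a-1}^{a+1}f(s)\,ds
=\int_{-1}^1\sqrt{1-t^2}\,\Bigl(1+\frac{t}{\sqrt{t^2+A}}\Bigr)dt=\frac\pi2,
$$
because the second term is odd. Hence $v(a-1)=v(a+1)=0$.

We claim that
\begin{equation}\label{eq:negative}
v(x+iq)<0\qquad\text{for } x>p-1,\ x\ne p+1 .
\end{equation}
The derivative $v_x=\Im f$ has the sign of $\Im (f^2)=-2\Re T\,\Im T$. For
$w=x+iq$, substituting $A=(p+iq)^2-1$ in $2|w|^2T=|w|^2w-A\bar w$, we get
\begin{align*}
2|w|^2\Im T&=q\bigl((x-p)^2-1\bigr),\\
2|w|^2\Re T&=x^3+(1-p^2+2q^2)x-2pq^2=:P(x).
\end{align*}
If $p\le1$, then $P$ is strictly increasing on $\R$. If $p>1$, then $P(x)/x$ is
strictly increasing on $\R_+$. In either case $P$ has at most one zero $x_*$ in
$(p-1,+\infty)$, at which it passes from negative to positive values. Since
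$v(a\pm1)=0$, Rolle's theorem shows that $x_*$ exists and that $x_*<p+1$. So
$v(x+iq)$ decreases on $(p-1,x_*)$, increases on $(x_*,p+1)$, and decreases on
$(p+1,+\infty)$. This proves \eqref{eq:negative}.

On each vertical half-line in $H$ the function $v$ increases strictly to
$+\infty$, because $v_y=\Re f>0$ and $f(x+iy)\sim y/2$ as $y\to+\infty$. Hence
for every $x\ge p-1$ there is exactly one $h(x)\ge q$ with $v(x+ih(x))=0$, and
$h(x)=q$ precisely for $x=p\pm1$. The strict monotonicity in $y$ makes $h$
continuous, and $h$ is analytic for $x\ne p\pm1$ by the implicit function theorem.
\end{proof}

\begin{corollary}\label{cor:parabola}
For $A\notin[-1,+\infty)$, the Jordan arc $\gamma_A$ does not meet the region
$$
\Pi_A=\{z\in\C:\ |z|-\Re z<2q^2\}.
$$
In particular, it avoids $[0,+\infty)$ and meets $[\zeta_-,\zeta_+]$ only at
$\zeta_\pm$.
\end{corollary}

\begin{proof}
By \eqref{eq:root}, the image of $H$ under $z=w^2$ is $\C\setminus\Pi_A$. The
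region $\Pi_A$ contains $[0,+\infty)$. It is the inside of a parabola passing
through $\zeta_-$ and $\zeta_+$, so it also contains the open chord between these
points.
\end{proof}

From now on $A\in\C_+$. Let $R$ be the branch of $\sqrt D$ in
$\C\setminus\gamma_A$ with $R(z)=z-A-2+O(1/z)$ at infinity. It is never real on
$[0,+\infty)$, since otherwise $(x-A)^2=R(x)^2+4x\ge0$ and $A$ would be real. As
$\Im R(x)<0$ for large $x$, and $R(0)^2=A^2$, it follows that
\begin{equation}\label{eq:R0}
R(0)=-A .
\end{equation}

We take $\phi'=R/z$ and consider in $\C\setminus\gamma_A$ the differential
equation
\begin{equation}\label{eq:flow}
\dot z=\frac{iz}{R(z)},\qquad\text{that is,}\qquad \frac{d}{dt}\,\phi(z(t))=i .
\end{equation}
The origin is its only equilibrium. The non-constant maximal solutions, which we
call \emph{orbits}, parametrize the trajectories other than $\gamma_A$.

At infinity $\dot z=i+O(1/z)$. So an orbit can tend to infinity only as
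$t\to\pm\infty$, and then $z(t)\sim it$. Since $\sigma_{\uparrow+}\subset\C_+$,
this orbit leaves $\zeta_+$ and goes to $+i\infty$.

In each of the three sectors at $\zeta_\pm$, the flow arrives at the vertex along
one side and leaves along the other, because $\phi$ maps the two sides onto the
two halves of a vertical segment. (On each bank of $\gamma_A$ we use the boundary
values of the field, which are tangent to $\gamma_A$ and do not vanish.) Applying
this to the sector opposite $\gamma_A$, we see that exactly one orbit arrives at
each zero and exactly one leaves it. We define $\sigma_{\downarrow+}$ as the
orbit arriving at $\zeta_+$, $\sigma_-$ as the orbit arriving at $\zeta_-$, and
$\sigma_0$ as the orbit leaving $\zeta_-$.

The slit plane $G=\C\setminus(\gamma_A\cup\sigma_{\uparrow+})$ is simply
connected. By \eqref{eq:R0}, the only pole of $R(z)/(Az)$ in $G$ has the real
residue $-1$. Hence
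$$
L(z)=\Re\Bigl(\frac1A\int_{\zeta_-}^z\frac{R(s)}{s}\,ds\Bigr)
$$
is single-valued in $G\setminus\{0\}$. It extends continuously to each bank of
the slit, and it vanishes at the tip $\zeta_-$. The sum $L(z)+\log|z|$ is
harmonic at the origin, and is therefore bounded on bounded subsets of $G$.
Finally, $L$ is a Lyapunov function for \eqref{eq:flow}:
\begin{equation}\label{eq:lyapunov}
\frac{d}{dt}\,L(z(t))=\Re\frac iA=\frac{\Im A}{|A|^2}>0 .
\end{equation}

\begin{lemma}\label{lem:ends}
In forward time, every orbit either reaches one of $\zeta_\pm$ in finite time, or
tends to $0$ or to $+i\infty$ as $t\to+\infty$. In backward time, it either
reaches one of $\zeta_\pm$ in finite time, or tends to $-i\infty$ as
$t\to-\infty$.
\end{lemma}

\begin{proof}
We know this for $\sigma_{\uparrow+}$, and all other orbits lie in $G$. The limit
set of either end of an orbit is a non-empty connected subset of $\overline\C$.

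An orbit passing close to a given regular point (possibly on $\gamma_A$), to the
equilibrium $0$, or to infinity can be continued in both directions for a time
bounded from below. So an end reached in finite time can accumulate only at
$\zeta_\pm$, and it converges to one of them.

If the orbit exists as $t\to+\infty$, then $L\to+\infty$ by \eqref{eq:lyapunov}.
Since $L+\log|z|$ is bounded on bounded sets, the orbit can accumulate only at
$0$ and $\infty$, and it converges to one of them. If it exists as $t\to-\infty$,
then $L\to-\infty$, which leaves only $\infty$. The directions at infinity are
given by $z(t)\sim it$.
\end{proof}

\begin{lemma}\label{lem:critical}
The orbits $\sigma_-$ and $\sigma_{\downarrow+}$ come from $-i\infty$, and
$\sigma_0$ tends to the origin. The domain $S$ of Theorem~\ref{thm:main} contains
$\sigma_0\cup\{0\}$ and is disjoint from $\sigma_{\uparrow+}$, and $\Im z$ is
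bounded above on $S$.
\end{lemma}

\begin{proof}
Consider the sector at $\zeta_+$ between $\sigma_{\downarrow+}$ and $\gamma_A$,
and let $\beta$ be the bank of $\gamma_A$ that borders it. The flow arrives along
$\sigma_{\downarrow+}$, so it runs along $\beta$ from $\zeta_+$ to $\zeta_-$.
Consequently the sector at $\zeta_-$ bordered by $\beta$ has the outgoing orbit
$\sigma_0$ as its other side.

By \eqref{eq:lyapunov}, $L$ increases along $\sigma_{\downarrow+}$ and then along
$\beta$, up to the value $L(\zeta_-)=0$. Thus $L<0$ on $\sigma_{\downarrow+}$.
Likewise $L<0$ on $\sigma_-$, whereas $L>0$ on $\sigma_0$. So $\sigma_0$ is
neither of the two orbits that arrive at a zero, and the same is true of
$\sigma_{\uparrow+}$, which goes to infinity. Hence no orbit has both ends at
zeros. By Lemma~\ref{lem:ends}, $\sigma_-$ and $\sigma_{\downarrow+}$ come from
$-i\infty$, and $\sigma_0$ tends to $0$ or to $+i\infty$.

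The simple curve $J=\sigma_-\cup\gamma_A\cup\sigma_{\downarrow+}$ has both ends
at $-i\infty$. One of the two components of $\C\setminus J$ therefore contains a
half-plane $\{\Im z>c\}$. This component contains $\sigma_{\uparrow+}$, so its
angle at $\zeta_+$ is $4\pi/3$. The other component is $S$, and $\Im z\le c$ on
it. Since $\beta$ faces $S$, so does the adjacent sector at $\zeta_-$, and
$\sigma_0\subset S$. Thus $\sigma_0$ cannot tend to $+i\infty$. It tends to $0$,
and $0\in S$ because $0\notin J$.
\end{proof}

All six trajectory arcs at $\zeta_\pm$ are now accounted for. The list of
critical trajectories in Theorem~\ref{thm:main} is therefore complete, and
$\gamma_A$ is the only short one.

\section{Conformal mapping of the complementary domains}\label{sec:domains}

By Lemma~\ref{lem:ends}, every non-critical orbit is defined for all $t\in\R$ and
comes from $-i\infty$. We can therefore label these orbits by the points where
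they cross a low horizontal line.

\begin{proposition}\label{prop:domains}
For $A\in\C_+$ the set $\C\setminus\Gamma_A$ has three components. Two are
half-plane domains, and the third is the strip domain
$S\setminus(\sigma_0\cup\{0\})$.
\end{proposition}

\begin{proof}
Choose $M>0$ so large that $\gamma_A$ lies above the line $\ell=\{\Im z=-M\}$,
and that
\begin{equation}\label{eq:up}
\Im\dot z=\Re\frac{z}{R(z)}>\frac12\qquad\text{for }\Im z\le-M .
\end{equation}
Then every orbit coming from $-i\infty$ crosses $\ell$ exactly once, and does so
transversally. The orbits $\sigma_0$ and $\sigma_{\uparrow+}$ start above $\ell$
and never meet it. So $\Gamma_A\cap\ell$ consists of two points, one on
$\sigma_-$ and one on $\sigma_{\downarrow+}$. They divide $\ell$ into open
intervals $I_1,I_2,I_3$, numbered from left to right.

Let $F(s,t)$ be the solution of \eqref{eq:flow} with $F(s,0)=s$. We have just
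seen that
$$
F\colon (I_1\cup I_2\cup I_3)\times\R\longrightarrow\C\setminus\Gamma_A
$$
is a bijection, and by transversality it is a diffeomorphism. The components of
$\C\setminus\Gamma_A$ are thus the three simply connected domains
$\Omega_j=F(I_j\times\R)$. A primitive $\phi$ of $R/z$ in $\Omega_j$ satisfies
$$
\phi(F(s,t))=\phi(s)+it .
$$
The derivative of $\Re\phi$ along $\ell$ is $\Re(R/z)$, which is positive by
\eqref{eq:up} and tends to $1$ at both ends of $\ell$. Hence $\phi$ maps
$\Omega_j$ bijectively onto $\{u\in\C:\ \Re u\in\Re\phi(I_j)\}$. This is a left
half-plane for $j=1$, a strip for $j=2$, and a right half-plane for $j=3$.

The part of $\partial S$ on or above $\ell$ is compact, so the upward vertical
rays from distant points of $\ell$ do not meet $\partial S$. Since $\Im z$ is
bounded above on $S$, these rays lie outside $S$, and so do $\Omega_1$ and
$\Omega_3$. The set $S\setminus\Gamma_A=S\setminus(\sigma_0\cup\{0\})$ is a
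non-empty union of components of $\C\setminus\Gamma_A$, so it equals $\Omega_2$.
\end{proof}

This completes the proof of Theorem~\ref{thm:main}.

\end{document}
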